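\documentclass[11pt,reqno]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reff}{\mathcal{R}_{\mathrm{eff}}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PS}{\mathbb{P}_{\mathcal{S}}}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A short proof that a recurrent unimodular random graph has as many ends as its uniform spanning tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

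\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of van Engelenburg and Hutchcroft, conjectured by Aldous and Lyons, that a recurrent unimodular random rooted graph and its uniform spanning tree almost surely have the same number of ends. The proof uses no boundary theory. It rests on an elementary inequality, valid in every recurrent graph, which bounds the effective resistance between two vertices from below in terms of the cubes of the probabilities that other vertices lie on the tree path between them.
\end{abstract}

\section{Introduction}

A finite connected graph has finitely many spanning trees, and a uniformly chosen one is called its \textbf{uniform spanning tree} (UST). Pemantle \cite{Pem} extended this model to infinite, connected, locally finite graphs by taking limits along exhaustions. In general the limit is a forest and depends on whether free or wired boundary conditions are used. On a \emph{recurrent} graph the two limits agree and are almost surely connected \cite[Proposition 5.6]{BLPS}, and the resulting tree is again called the UST.

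The \textbf{number of ends} of a connected, locally finite graph is the supremum, over finite sets of vertices, of the number of infinite components left when the set is deleted. For the wired forest of a transitive graph, the number of ends of the components was determined by Benjamini, Lyons, Peres and Schramm \cite{BLPS} and by Lyons, Morris and Schramm \cite{LMS}. For \emph{transient unimodular random rooted graphs}, all components of the wired forest are one-ended, by work of Aldous and Lyons \cite{AL} in the bounded degree case and of Hutchcroft \cite{H16,H18} in general.

In the recurrent case the answer depends on the graph, as one sees by comparing $\ZZ$ with $\ZZ^2$. Aldous and Lyons \cite[Section 7]{AL} predicted that the tree always has as many ends as the graph. The planar case was treated by Angel, Hutchcroft, Nachmias and Ray \cite{AHNR}. Berestycki and van Engelenburg \cite{BvE} then showed, assuming finite expected degree, that the tree is one-ended exactly when the harmonic measure from infinity is unique, and van Engelenburg and Hutchcroft \cite{vEH} built on this to prove the conjecture. The purpose of this paper is to give a simpler proof of their theorem.

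\begin{theorem}[van Engelenburg and Hutchcroft]\label{thm:main}
If $(G,o)$ is a unimodular random rooted graph that is almost surely recurrent, then $G$ and its uniform spanning tree $T$ almost surely have the same number of ends.
\end{theorem}

We make no assumption on the degrees beyond local finiteness, and we do not assume ergodicity. The theorem fails without unimodularity, and it also fails for networks with general conductances \cite[Section 1]{vEH}.

\medskip

\textbf{About the proof.}
It is standard that $T$ has at most two ends, so the task is to show that $G$ has two ends whenever $T$ does. The proof in \cite{vEH}, the only earlier one we know of, develops a boundary theory for recurrent graphs (see also the survey \cite{NP}). Combining this with an extension of the criterion of \cite{BvE}, it obtains two extremal potential kernels, and shows that their difference grows linearly along the bi-infinite path of $T$. It concludes using a characterization of two-ended unimodular graphs by their volume growth \cite{BH,BKS}.

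We use none of these ingredients. Writing $T[x,z]$ for the path in $T$ from $x$ to $z$, we prove that
\[
\sum_{y\neq x}\frac{\PP_G(y\in T[x,z])^3}{\deg(y)}\leq \Reff(x\leftrightarrow z)
\]
in every recurrent graph $G$. This takes one application of the strong Markov property and two steps of Wilson's algorithm. Among any three vertices of a bi-infinite path, one lies between the other two. The inequality therefore forces any set of bounded degree vertices, each reasonably likely to lie on the bi-infinite path of $T$, to have diameter at least proportional to its size. In the unimodular setting such vertices have positive density along the path, so graph distances grow linearly along it. The finite trees hanging off the path are too small to provide long shortcuts, and so $G$ has two ends.

Several ideas come from earlier work. The stationary shift along the bi-infinite path, the use of the subadditive ergodic theorem, and the aim of proving linear growth along the path are all from \cite{vEH}. The use of triples of vertices on the path is in the spirit of the argument for recurrent transitive graphs in \cite[Theorem 10.6]{BLPS}. That the \emph{third} moment is the tractable moment of the escape probability of loop-erased random walk was observed by Lawler on $\ZZ^d$ \cite{Law95,Law99}, and our inequality can be regarded as a form of his estimate for general graphs. A recent preprint of Cai \cite{Cai} concerns a quadratic ancestor inequality for spanning trees; we have not compared that inequality with ours and do not use it.

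\section{Tree paths in recurrent graphs}\label{sec:deterministic}

This section contains the part of the argument that does not involve unimodularity. Throughout it, $G=(V,E)$ is a fixed infinite, connected, locally finite, recurrent graph, possibly with loops and multiple edges. We write $d$ for its graph distance, and $\PP_G$ and $\E_G$ for probability and expectation with respect to its UST $T$. The path $T[x,z]$ includes both of its endpoints.

\subsection{Random walks and Wilson's algorithm}

Let $\mathbf{P}_u$ be the law of the simple random walk $X$ started at $u$. For non-empty $A\subseteq V$, let $\tau_A=\min\{t\geq 0:X_t\in A\}$, and let $\Gr_A(u,v)$ be the expected number of visits to $v$ strictly before time $\tau_A$ under $\mathbf{P}_u$. We use two textbook facts \cite[Chapters 2 and 9]{LP}. The first is reversibility,
\begin{equation}\label{eq:reversibility}
\deg(u)\Gr_A(u,v)=\deg(v)\Gr_A(v,u),
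\end{equation}
and the second is that the effective resistance satisfies
\begin{equation}\label{eq:resistance}
\frac{\Gr_{\{x\}}(z,z)}{\deg(z)}=\Reff(x\leftrightarrow z)\leq d(x,z).
\end{equation}

All we need to know about $T$ in this section comes from \textbf{Wilson's algorithm} \cite{Wil}, which is valid on recurrent graphs with any root and any ordering of the vertices \cite[Proposition 5.6]{BLPS}. Its first two steps give the following, for any $x,y,z\in V$. Conditionally on $T[x,y]$, the path in $T$ from $z$ to $T[x,y]$ is distributed as the loop-erasure of a random walk started at $z$ and stopped on hitting $T[x,y]$. Since $y\in T[x,z]$ if and only if this path ends at $y$, we have
\begin{equation}\label{eq:Wilson}
\PP_G\bigl(y\in T[x,z]\bigm| T[x,y]=\eta\bigr)=\mathbf{P}_z\bigl(X_{\tau_\eta}=y\bigr)
\end{equation}
for every simple path $\eta$ from $x$ to $y$, where we identify $\eta$ with its set of vertices.

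\subsection{A lower bound on the effective resistance}

The key estimate of the paper is the following.

\begin{proposition}\label{prop:cubes}
For all $x,z\in V$,
\[
\sum_{y\in V\setminus\{x\}}\frac{\PP_G(y\in T[x,z])^3}{\deg(y)}\leq \Reff(x\leftrightarrow z).
\]
\end{proposition}

We obtain it by applying the next lemma, which holds for every simple path, to the random path $T[x,z]$.

\begin{lemma}\label{lem:path}
Let $(\gamma_0,\ldots,\gamma_n)$ be a simple path from $x$ to $z$. Set $A_k=\{\gamma_0,\ldots,\gamma_k\}$ and $q_k=\mathbf{P}_z(X_{\tau_{A_k}}=\gamma_k)$. Then
\[
\sum_{k=1}^n\frac{q_k^2}{\deg(\gamma_k)}\leq \Reff(x\leftrightarrow z).
\]
\end{lemma}

\begin{proof}
For the walk started at $z$ we have $0=\tau_{A_n}\leq\tau_{A_{n-1}}\leq\cdots\leq\tau_{A_0}=\tau_{\{x\}}$. The time interval $[\tau_{A_k},\tau_{A_{k-1}})$ is empty unless $X_{\tau_{A_k}}=\gamma_k$. By the strong Markov property, the expected number of visits to $z$ during this interval is therefore $q_k\Gr_{A_{k-1}}(\gamma_k,z)$. Summing over $k$ and using \eqref{eq:resistance} and \eqref{eq:reversibility} gives
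\[
\Reff(x\leftrightarrow z)=\sum_{k=1}^n q_k\frac{\Gr_{A_{k-1}}(\gamma_k,z)}{\deg(z)}=\sum_{k=1}^n q_k\frac{\Gr_{A_{k-1}}(z,\gamma_k)}{\deg(\gamma_k)}.
\]
Finally, $\Gr_{A_{k-1}}(z,\gamma_k)\geq q_k$, because $q_k$ is the probability that the walk from $z$ visits $\gamma_k$ at least once before hitting $A_{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubes}]
For each $y\in V$, let $Q_y$ be the right hand side of \eqref{eq:Wilson} evaluated at $\eta=T[x,y]$. Thus $Q_y$ is a function of $T[x,y]$, and
\[
Q_y=\PP_G\bigl(y\in T[x,z]\bigm| T[x,y]\bigr).
\]
Apply Lemma~\ref{lem:path} to $(\gamma_0,\ldots,\gamma_n)=T[x,z]$. Since $T[x,\gamma_k]=(\gamma_0,\ldots,\gamma_k)$, we have $q_k=Q_{\gamma_k}$, so that
\[
\sum_{y\neq x}\frac{Q_y^2\,\id(y\in T[x,z])}{\deg(y)}\leq \Reff(x\leftrightarrow z)
\]
almost surely. Now take expectations. Conditioning on $T[x,y]$ and then using Jensen's inequality, we find that
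\[
\E_G\bigl[Q_y^2\,\id(y\in T[x,z])\bigr]=\E_G\bigl[Q_y^3\bigr]\geq \E_G[Q_y]^3=\PP_G(y\in T[x,z])^3
\]
for each $y$, and the proposition follows.
\end{proof}

\subsection{Vertices that are likely to lie on the spine}

When $T$ has exactly two ends it contains a unique bi-infinite simple path, which we call the \textbf{spine} and denote by $\cS$. Otherwise we set $\cS=\emptyset$. For $0<\eps\leq 1$ define
\[
W_\eps(G)=\bigl\{y\in V:\ \PP_G(y\in\cS)\geq\eps\text{ and }\deg(y)\leq 1/\eps\bigr\}.
\]
This set depends on $G$ but not on $T$. Proposition~\ref{prop:cubes} implies that it has at most linear growth. Below, diameters are measured using the graph distance $d$ of $G$.

\begin{corollary}\label{cor:growth}
Every finite non-empty set $A\subseteq W_\eps(G)$ satisfies $|A|\leq 27\eps^{-10}(1+\diam A)$.
\end{corollary}

\begin{proof}
If $x,y,z$ are vertices of $\cS$, not necessarily distinct, then at least one of them lies on the tree path between the other two. Summing over ordered triples in $A\cap\cS$ and using symmetry, we get
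\[
\sum_{x,y,z\in A}\id(y\in T[x,z])\geq\frac13|A\cap\cS|^3.
\]
Since $\E_G|A\cap\cS|\geq\eps|A|$, Jensen's inequality shows that the average of $\PP_G(y\in T[x,z])$ over $(x,y,z)\in A^3$ is at least $\eps^3/3$. By Jensen's inequality again,
\begin{equation}\label{eq:average}
\frac{1}{|A|^3}\sum_{x,y,z\in A}\PP_G(y\in T[x,z])^3\geq\frac{\eps^9}{27}.
\end{equation}
In the other direction, fix $x,z\in A$. Degrees in $A$ are at most $1/\eps$, so Proposition~\ref{prop:cubes} and \eqref{eq:resistance} give
\[
\sum_{y\in A}\PP_G(y\in T[x,z])^3\leq 1+\eps^{-1}\diam A,
\]
where the $1$ accounts for the term $y=x$. The left hand side of \eqref{eq:average} is therefore at most $\eps^{-1}(1+\diam A)/|A|$, which proves the claim.
\end{proof}

\section{Proof of the main theorem}

\subsection{Unimodularity and the shift along the spine}

A random connected, locally finite rooted graph $(G,o)$ is \textbf{unimodular} if it obeys the \textbf{mass-transport principle}
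\[
\E\sum_{v\in V}f(G,o,v)=\E\sum_{v\in V}f(G,v,o)
\]
for every non-negative measurable function $f$ of isomorphism classes of doubly rooted graphs. We think of $f(G,u,v)$ as mass sent from $u$ to $v$; see \cite{AL} for background.

Let $(G,o)$ and $T$ be as in Theorem~\ref{thm:main}, with joint law $\PP$. A finite graph and its spanning trees have no ends, and conditioning on $G$ being infinite preserves unimodularity, so we assume from now on that $G$ is almost surely infinite. We use one standard fact from \cite{AL}, which is also the starting point in \cite{vEH}. The wired spanning forest of an infinite unimodular random rooted graph has expected degree $2$ at the root \cite[Proposition 7.1]{AL}, and an infinite unimodular random tree of expected degree $2$ almost surely has one or two ends \cite[Theorem 6.2]{AL}. Consequently,
\begin{equation}\label{eq:one_or_two}
T\text{ has one or two ends almost surely.}
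\end{equation}

Suppose, for the rest of this subsection and the next, that $T$ is two-ended with positive probability. On this event we orient $\cS$ in one of its two directions using a fair coin, and we write $\vec T$ for the tree together with this orientation (if there is one). The conditional law of $\vec T$ given $G$ does not involve the root and commutes with isomorphisms. Averaging over this law shows that the mass-transport principle remains valid for transports that depend on $\vec T$.

For $v\in\cS$, the \textbf{bush} $B(v)$ is the vertex set of the component of $v$ in the forest obtained from $T$ by deleting the edges of the spine. The bushes partition $V$, and each is finite because $T$ has no third end. Let $\mathcal A$ be any event determined by the unrooted graph $G$. When $\mathcal A$ holds and $T$ is two-ended, let each vertex send unit mass to the spine vertex of its bush. The mass-transport principle gives
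\begin{equation}\label{eq:bush}
\PP\bigl(\mathcal A\cap\{T\text{ is two-ended}\}\bigr)=\E\bigl[|B(o)|\,;\,\mathcal A\cap\{o\in\cS\}\bigr].
\end{equation}
In particular $\PP(o\in\cS)>0$, and we may define $\PS=\PP(\,\cdot\mid o\in\cS)$. Under $\PS$, we list the vertices of the spine in the direction of its orientation as $(s_k)_{k\in\ZZ}$, with $s_0=o$, and we write $B_k=B(s_k)$.

\begin{lemma}\label{lem:shift}
The invertible map $\sigma:(G,\vec T,s_0)\mapsto(G,\vec T,s_1)$ preserves $\PS$. Moreover, $|B_k|/|k|\to0$ as $k\to\pm\infty$, $\PS$-almost surely.
\end{lemma}

\begin{proof}
Let $F\geq0$ be measurable, and let each vertex of the spine send mass $F(G,\vec T,v)$ to its successor $v$. The mass-transport principle reads
\[
\E\bigl[F(G,\vec T,s_1)\,;\,o\in\cS\bigr]=\E\bigl[F(G,\vec T,s_0)\,;\,o\in\cS\bigr],
\]
which is the first claim. It follows that the variables $|B_k|$ are identically distributed under $\PS$, and their mean is finite by \eqref{eq:bush}. Hence $\sum_{k\in\ZZ}\PS(|B_k|>\delta|k|)<\infty$ for every $\delta>0$, and the second claim follows from the Borel--Cantelli lemma.
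\end{proof}

We will use two ergodic theorems, neither of which requires $\sigma$ to be ergodic.
\begin{enumerate}
\item[(B)] If $I$ is a stationary random subset of $\ZZ$, then almost surely on the event $\{0\in I\}$, both $|I\cap[1,n]|/n$ and $|I\cap[-n,-1]|/n$ converge to a positive limit. Indeed, by Birkhoff's theorem both converge to the conditional probability of $\{0\in I\}$ given the invariant $\sigma$-algebra, and this is almost surely positive on $\{0\in I\}$.
\item[(K)] If $(f_n)_{n\geq1}$ are non-negative and integrable and satisfy $f_{m+n}\leq f_m+f_n\circ\sigma^m$ for all $m,n\geq1$, then $f_n/n$ converges almost surely. This is Kingman's theorem \cite{Kin}.
\end{enumerate}

\subsection{Distances grow linearly along the spine}

We now combine Corollary~\ref{cor:growth} with stationarity.

\begin{proposition}\label{prop:linear}
We have $\inf_{n\geq1}d(s_0,s_n)/n>0$, $\PS$-almost surely.
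\end{proposition}

\begin{proof}
By (K) and the triangle inequality, $d(s_0,s_n)/n$ converges almost surely to a random limit $\lambda$. Since $d(s_0,s_n)\geq1$ for every $n\geq1$, it is enough to show that $\lambda>0$ almost surely.

The event that $o\in\cS$ while $\PP_G(o\in\cS)=0$ has probability zero, as one sees by conditioning on $(G,o)$. So $\PS$-almost surely there is an $\eps\in\{1,\frac12,\frac13,\ldots\}$ with $s_0\in W_\eps(G)$. Applying (B) to each of the countably many stationary sets $\{k:s_k\in W_\eps(G)\}$, we see that for such an $\eps$ the sets
\[
A_n=\{s_1,\ldots,s_n\}\cap W_\eps(G)
\]
almost surely satisfy $|A_n|/n\to\rho$ for some $\rho>0$. Corollary~\ref{cor:growth} is a deterministic statement about \emph{all} finite subsets of $W_\eps(G)$, so it applies to $A_n$ even though $A_n$ depends on $T$. Thus
\[
|A_n|\leq 27\eps^{-10}\Bigl(1+2\max_{1\leq k\leq n}d(s_0,s_k)\Bigr).
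\]
Dividing by $n$ and letting $n\to\infty$ gives $\rho\leq54\eps^{-10}\lambda$, so that $\lambda>0$.
\end{proof}

\subsection{Completing the proof}

It remains to deduce that only finitely many edges of $G$ join the two halves of a two-ended tree $T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G$ has at most as many ends as $T$. Indeed, deleting a finite set of vertices splits $T$ into finitely many components, so every infinite component of what is left of $G$ contains an infinite component of what is left of $T$. By \eqref{eq:one_or_two}, it therefore suffices to show that the event that $T$ is two-ended and $G$ is one-ended has probability zero. We may assume that $T$ is two-ended with positive probability, and by \eqref{eq:bush} it is then enough to prove that $G$ has at least two ends $\PS$-almost surely.

For each rational $c>0$, consider the stationary set
\[
I_c=\bigl\{k\in\ZZ:\ d(s_k,s_n)\geq c(n-k)\text{ for every }n>k\bigr\}.
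\]
By Proposition~\ref{prop:linear} and (B), almost surely there is a $c$ for which $I_c$ has a positive density in the negative integers. Fix such a $c$. For $m\leq0$, let $k(m)$ be the largest element of $I_c$ that is at most $m$. Because the density exists and is positive, $(m-k(m))/|m|\to0$ as $m\to-\infty$. Together with Lemma~\ref{lem:shift}, this shows that almost surely there is a finite $C$ such that
\begin{equation}\label{eq:errors}
m-k(m)+|B_m|+|B_n|\leq C+\frac c2(n-m)\qquad\text{for all }m\leq0<n.
\end{equation}

Suppose that an edge of $G$ joins $B_m$ to $B_n$, where $m\leq0<n$. We can travel from $s_{k(m)}$ to $s_n$ by following the spine to $s_m$, passing through $B_m$, crossing this edge, and passing through $B_n$. Since $k(m)\in I_c$, it follows that
\[
c(n-m)\leq c\bigl(n-k(m)\bigr)\leq d(s_{k(m)},s_n)\leq m-k(m)+|B_m|+|B_n|.
\]
Comparing with \eqref{eq:errors} gives $n-m\leq2C/c$, which leaves only finitely many possible pairs $(m,n)$. The bushes are finite and $G$ is locally finite, so only finitely many edges of $G$ join $\bigcup_{m\leq0}B_m$ to its complement $\bigcup_{n>0}B_n$. Deleting the endpoints of these edges leaves the two tails of the spine in distinct infinite components. Hence $G$ has at least two ends.
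\end{proof}

\begin{remark}
The proofs of Corollary~\ref{cor:growth} and Proposition~\ref{prop:linear} work unchanged with the metric $\Reff$ in place of $d$. This recovers the linear growth of the effective resistance along the spine proved in \cite{vEH}. It also shows where the argument breaks down for networks: an edge of very small conductance between two bushes is not a shortcut in the resistance metric.
\end{remark}

\end{document}
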